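# Explicit KL exponents and convergence rates for composite optimization on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper bounds, from above and below, the Kurdyka–Łojasiewicz (KL) exponents of the standard models of nonsmooth manifold optimization. Write the exponent as $1-1/\kappa$. For a piecewise linear-quadratic objective on a manifold defined by $m$ quadratic equations in $\mathbb R^N$, $N\ge 2m$, we prove $\kappa\le 2^m\binom Nm+1$. This bound is sharp up to a factor $C^m$. For sparse principal component analysis on the Stiefel manifold $\mathrm{St}(n,r)$, the worst-case $\kappa$ lies between $n^{r(r-1)/2}$ and $n^{r(r+1)/2}$, up to constants depending on $r$. For sparse spectral clustering with fixed $r\ge3$ it is exponential in $n$, even at global minimizers. Thus the dimension-free exponent known on the sphere fails as soon as $r\ge2$. We also show that three quadratic equations admit no dimension-free Hölder error bound, which refutes a conjecture of Luo and Sturm. Finally, we obtain explicit convergence rates for the inexact proximal linearization method of He, Liu, Qian and Pan, together with instances on which it is correspondingly slow.

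## 1 Introduction

Let $\mathcal M$ be a closed subset of $\mathbb R^N$, usually an embedded submanifold. We consider

$$\min_{x\in\mathcal M}\ \Theta(x):=f(x)+\vartheta(F(x)),\tag{1}$$

with $\Theta$ locally Lipschitz, and put $\Phi:=\Theta+\delta_{\mathcal M}$. The local speed of descent methods for (1) is governed by the KL exponent $q$ of $\Phi$. We work with the *KL order* $\kappa=1/(1-q)$. Order $2$ leads to linear convergence, and order $\kappa>2$ to the rate $k^{-1/(\kappa-2)}$. Our aim is to find how large $\kappa$ can be under the following assumption.

**Assumption 1.1.**

**(i)** $\mathcal M=\{x\mid G(x)=0\}$, where $G:\mathbb R^N\to\mathbb R^{m_1}$ is quadratic.

**(ii)** $f:\mathbb R^N\to\mathbb R$ is piecewise linear-quadratic (PLQ), possibly nonsmooth and nonconvex.

**(iii)** $F:\mathbb R^N\to\mathbb R^{m_2}$ is quadratic, and $\vartheta$ is a maximum of finitely many affine functions.

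Here "quadratic" means polynomial of degree at most two, and $m_1$ or $m_2$ may be zero. We set $m:=m_1+m_2$ and call $x\in\mathcal M$ *regular* if $G'(x)$ is onto. The Stiefel manifold $\mathrm{St}(n,r)=\{X\in\mathbb R^{n\times r}\mid X^\top X=I\}$ is defined by $m_r:=r(r+1)/2$ equations, and all its points are regular.

**Example 1.1.** Sparse principal component analysis (PCA), with $\Sigma\succeq0$ and $\nu>0$, is

$$\min_{X\in \mathrm{St}(n,r)}\ -\mathrm{tr}(X^\top\Sigma X)+\nu\|X\|_1 .\tag{2}$$

The whole objective is PLQ, so we may take $N=nr$ and $m=m_r$.

**Example 1.2.** Sparse spectral clustering (SSC), with a normalized graph Laplacian $A$, is

$$\min_{X\in \mathrm{St}(n,r)}\ \mathrm{tr}(X^\top AX)+\nu\|XX^\top\|_1 .\tag{3}$$

Here $F(X)=XX^\top$, so $m$ is of order $n^2$.

**Example 1.3.** Take $\mathcal M=\mathbb R^N$ and $\Theta=\sum_{i=1}^m|g_i|$ with quadratics $g_i$. A KL exponent then yields a Hölder error bound for the system $g_1=\dots=g_m=0$.

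### 1.1 Related works

He, Liu, Qian and Pan [13] introduced RiVMPL, an inexact variable metric version of the manifold proximal gradient and proximal linear methods [5, 28]. Their rate theorem assumes a KL exponent for an auxiliary potential function. For their applications, including (3), they point out that the explicit rate is unknown [13, Remark 5.2]. Generic linear perturbations remove degeneracy from semialgebraic problems [8], but this says nothing about a given instance.

Few explicit exponents are known on manifolds. Liu, So and Wu [20] obtained $1/2$ for $\mathrm{tr}(X^\top AXB)$ on $\mathrm{St}(n,r)$. Jiang and Li [14] obtained $3/4$ at global minimizers of the trust-region subproblem. The closest work is that of Chen, Pan and Qi [6]. They prove that every PLQ function on the sphere has exponent $3/4$, whatever the dimension, and that this value is sharp. Calculus rules for exponents are given in [19].

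The general effective Łojasiewicz inequalities give orders exponential in $N$. For polynomials of degree $d$, D'Acunto and Kurdyka [7] obtained $d(3d-3)^{N-1}$, and Gwoździewicz [12] obtained $(d-1)^N+1$ at isolated zeros; see also [3, 15, 18]. Systems with few quadratics are known to be algorithmically tractable [2, 11], and $2^m\binom Nm$ is the algebraic degree of quadratically constrained quadratic programming [24].

For error bounds, convex quadratic systems have dimension-free exponents [27]. Luo and Sturm [21] proved exponent $1/2$ for one nonconvex quadratic equation, and conjectured exponent $2^{-m}$ for $m$ quadratics.

**Table 1.** Worst-case KL order. The first row is from [6], and the others are proved here. The lower bounds are for $N\ge34m$, or for $n$ large in terms of $r$.

| Problem | Lower bound | Upper bound |
|---|---|---|
| PLQ on the sphere | $4$ | $4$ |
| PLQ, $m$ quadratic equations in $\mathbb R^N$ | $2\lfloor N/(17m)\rfloor^m$ | $2^m\binom Nm+1$ |
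| PLQ on $\mathrm{St}(n,r)$, $r\ge2$ | $c_r\,n^{m_r-1}$ | $C_r\,n^{m_r}$ |
| Sparse PCA, $r\ge2$ | $c_r\,n^{r(r-1)/2}$ | $C_r\,n^{r(r+1)/2}$ |
| SSC, $r\ge3$ | $c_r\,1.12^{\,n}$ | $4^{nr}+1$ |

### 1.2 Main contributions

**(i)** We bound the KL order by a Bézout number (Theorem 4.1). For fixed $m$ the bound is polynomial in the dimension. No transversality between $\mathcal M$ and the pieces of $\Theta$ is assumed, and stationary points need not be isolated. The proof combines the description of Łojasiewicz exponents by a normalized blow-up [17] with a degree count in the spirit of Ein and Lazarsfeld [10].

**(ii)** We prove the lower bounds in Table 1. Those in the last two rows are attained by instances of (2) and (3) themselves. At global minimizers we obtain order $n^{\Omega(r^2)}$ for PLQ functions on $\mathrm{St}(n,r)$, and exponential order for SSC. The same construction refutes the Luo–Sturm conjecture (Theorem 5.2).

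**(iii)** We show that the rate of RiVMPL is controlled by the KL order of $\Phi$ itself. This gives explicit rates for all four examples in [13]. We also give lower bounds on the rate (Section 6).

### 1.3 Notation

We write $\partial$ for the limiting subdifferential, whose calculus is taken from [25], and $\delta_{\mathcal M}$ for the indicator function. The norm $\|\cdot\|_1$ is entrywise, and $\mathbf 1$ is a vector of ones. The constants $c,C>0$, and those in $O(\cdot)$, may depend on the instance. Given quadratics $g_0,\dots,g_p$, their Lagrangian is

$$\mathcal L(x,\lambda):=g_0(x)+\sum_{i=1}^p\lambda_ig_i(x).$$

Finally, let

$$D(N,m):=2^{\min\{m,N\}}\max_{0\le i\le m}\binom Ni .$$

This number is nondecreasing in both arguments and is at most $4^N$. It equals $2^m\binom Nm\le(2eN/m)^m$ when $N\ge2m$.

## 2 Preliminaries

### 2.1 Kurdyka–Łojasiewicz property

**Definition 2.1.** The function $\Phi$ has *KL exponent* $q\in[0,1)$ at $\bar x\in\mathcal M$ if, for some $c>0$,

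$$\mathrm{dist}(0,\partial\Phi(x))\ge c\,(\Phi(x)-\Phi(\bar x))^q$$

for all $x\in\mathcal M$ near $\bar x$ with $\Phi(x)>\Phi(\bar x)$. The *KL order* $\kappa(\Phi,\bar x)$ is the infimum of $1/(1-q)$ over all such $q$.

Since $\Theta$ is continuous, this is the usual definition, and any exponent may be replaced by a larger one.

**Definition 2.2.** Let $\mathcal S:=\arg\min\Phi$. We call $\Phi$ *$E$-flat* at $\bar x\in\mathcal S$ if there are points $x(t)\in\mathcal M$, tending to $\bar x$ as $t\downarrow0$, with

$$\Phi(x(t))-\min\Phi\le Ct^E\quad\text{and}\quad\mathrm{dist}(x(t),\mathcal S)\ge ct .$$

The next lemma is standard; see, for example, [9].

**Lemma 2.1.** If $\Phi$ has KL exponent $q$ at $\bar x\in\mathcal S$, then $\mathrm{dist}(x,\mathcal S)\le C(\Phi(x)-\min\Phi)^{1-q}$ for $x\in\mathcal M$ near $\bar x$. In particular, $E$-flatness implies $\kappa(\Phi,\bar x)\ge E$.

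*Proof.* Let $h:=(\Phi-\min\Phi)^{1-q}$. By the chain rule, there is $c>0$ with $\mathrm{dist}(0,\partial h(u))\ge c$ whenever $u\in\mathcal M$ is near $\bar x$ and $h(u)>0$.

Let $u$ minimize $h+\frac c2\|\cdot-x\|$. Then $\frac c2\|u-x\|\le h(x)$, so $u$ is near $\bar x$. Moreover $\mathrm{dist}(0,\partial h(u))\le c/2$. Hence $h(u)=0$, that is, $u\in\mathcal S$. ∎

### 2.2 Subgradients of PLQ functions

A PLQ function $f$ is continuous. There is a finite hyperplane arrangement such that, on each relatively open cell $\mathcal C$, $f$ agrees with a quadratic $f_{\mathcal C}$. Let $L_{\mathcal C}$ be the subspace parallel to $\mathrm{aff}\,\mathcal C$. The following is a case of the projection formula of [4], and a similar reduction is used in [6].

**Lemma 2.2.** For $x\in\mathcal C$, we have $\partial f(x)\subset\nabla f_{\mathcal C}(x)+L_{\mathcal C}^\perp$.

*Proof.* The inclusion is immediate for regular subgradients. A limiting subgradient is a limit of regular subgradients at points of one cell $\mathcal C'$ whose closure contains $x$, and hence contains $\mathcal C$. It therefore lies in $\nabla f_{\mathcal C'}(x)+L_{\mathcal C'}^\perp$. Now $L_{\mathcal C}\subset L_{\mathcal C'}$, and $f_{\mathcal C'}=f_{\mathcal C}$ on $\mathrm{aff}\,\mathcal C$ by continuity. ∎

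### 2.3 Two facts from algebraic geometry

**Normalized blow-up** (see [16, §9.6.A]). Let $h_1,\dots,h_n$ be polynomials on $\mathbb C^n$, not all zero, with common zero set $V$. Let $Y$ be the normalization of the closure of the graph of $[h_1:\dots:h_n]$. Then:

- $Y$ is a normal variety of dimension $n$, and the map $Y\to\mathbb C^n\times\mathbb P^{n-1}$ is finite.
- The projection $\pi:Y\to\mathbb C^n$ is proper and onto, and is an isomorphism over $\mathbb C^n\setminus V$.
- Near each point of $Y$, one of the functions $h_j\circ\pi$ divides all the others.

A normal variety is smooth in codimension one, and a rational function on it with no polar divisor is regular.

**Bihomogeneous Bézout theorem** [23]. Consider $N+p$ polynomial equations in $(x,\lambda)\in\mathbb C^N\times\mathbb C^p$. Suppose the $i$th has degree at most $a_i$ in $x$ and at most $b_i$ in $\lambda$. Then the number of isolated solutions is at most the coefficient of $s^Nt^p$ in $\prod_i(a_is+b_it)$.

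## 3 A gradient inequality for Lagrangians

The first result reduces the gradient inequality to counting solutions.

**Theorem 3.1.** Let $h$ be a polynomial on $\mathbb C^n$ and let $B\ge1$ be an integer. Suppose that every system obtained by setting $n$ of the $2n$ functions

$$z_1,\dots,z_n,\ \partial_1h,\dots,\partial_nh$$

equal to constants has at most $B$ isolated solutions. Then every $\bar z\in\mathbb C^n$ has a neighborhood on which

$$|h(z)-h(\bar z)|^{B}\le C\,\|\nabla h(z)\|^{B+1}.\tag{4}$$

*Proof.* We may assume that $h$ is not constant. Form the normalized blow-up for $h_j:=\partial_jh$, and identify functions with their pullbacks to $Y$. The set $\pi^{-1}(V)$ is locally the zero set of one function. It is therefore a finite union of irreducible divisors.

Fix such a divisor $Z$ and a general point of it. There $Y$ and $Z$ are smooth and no other component passes. After renumbering, $h_1$ divides all the $h_j$ near this point. Let $\rho$ be the order of vanishing of $h_1$ along $Z$.

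**Step 1: $\rho\le B$.** The functions $z_1,\dots,z_n,h_2/h_1,\dots,h_n/h_1$ are the coordinates of a finite map. So $n-1$ of them, say $y=(y_1,\dots,y_{n-1})$, restrict to local coordinates on $Z$ at a general point. Choose a local holomorphic equation $u$ of $Z$ with $h_1=u^\rho$. Then $(u,y)$ are local coordinates on $Y$.

Fix $y$ at its value at the chosen point, and set $h_1=\varepsilon$ with $\varepsilon\ne0$ small. These equations have $\rho$ isolated solutions, all outside $\pi^{-1}(V)$. Given $h_1=\varepsilon$, fixing $h_j/h_1$ is the same as fixing $h_j$. So $\pi$ maps these points to $\rho$ distinct isolated solutions of one of the systems in the hypothesis.

**Step 2: $h$ is a constant $c_Z$ on $Z$, and $h-c_Z$ vanishes along $Z$ to order at least $\rho+1$.** The form $dh=\sum_jh_j\,dz_j$ is divisible by $u^\rho$. Hence $h$ is constant on $Z$, and $\partial h/\partial u=O(u^\rho)$. Integrating in $u$ gives the claim.

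**Step 3: proof of (4).** Let $U$ be the complement of the closed sets $\pi(Z)$ with $c_Z\ne h(\bar z)$. It is a Zariski open neighborhood of $\bar z$. On an open part of $\pi^{-1}(U)$ where $h_j$ divides the other partial derivatives, consider

$$(h-h(\bar z))^B/h_j^{B+1}.$$

Its only possible polar divisors are the divisors $Z$. Along each of them its order is at least

$$B(\rho+1)-(B+1)\rho=B-\rho\ge0 .$$

The function is therefore regular, so (4) holds locally on $\pi^{-1}(U)$. The preimage of a closed ball about $\bar z$ in $U$ is compact, so one constant $C$ suffices. ∎

**Corollary 3.1.** Inequality (4) holds

**(i)** with $B=(d-1)^n$, if $h$ has degree at most $d$, where $d\ge2$;

**(ii)** with $B=D(N,p)$, if $h=\mathcal L$ is the Lagrangian of quadratics $g_0,\dots,g_p$ in $N$ variables.

*Proof.* Item (i) follows from the ordinary Bézout theorem.

For (ii), the functions $x_k$, $\lambda_k$, $\partial_{x_k}\mathcal L$ and $\partial_{\lambda_k}\mathcal L$ have bidegrees at most $(1,0)$, $(0,1)$, $(1,1)$ and $(2,0)$. Suppose that a system uses $l$ functions of the second type, $a\le N$ of the third and $j\le p$ of the fourth. Its Bézout number is $2^j\binom a{p-l}$, and this is zero if $j>N$. Hence it is at most $D(N,p)$. ∎

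**Remark 3.1.** Item (i) extends the bound of [12] to arbitrary critical points and improves the bound of [7]. Its ingredients are classical, so it may be known to specialists. Item (ii) is what removes the exponential dependence on $N$.

## 4 Explicit KL exponents

**Theorem 4.1.** Under Assumption 1.1, let $D:=D(N,m)$. At every regular point $\bar x\in\mathcal M$, the function $\Phi$ has KL exponent $D/(D+1)$. Thus $\kappa(\Phi,\bar x)\le D+1$.

*Proof.* Suppose not. Then there are $x^k\to\bar x$ in $\mathcal M$ and $\zeta^k\in\partial\Phi(x^k)$ with $\Theta(x^k)>\Theta(\bar x)$ and

$$\|\zeta^k\|\le k^{-1}\big(\Theta(x^k)-\Theta(\bar x)\big)^{D/(D+1)}.\tag{5}$$

For large $k$ the point $x^k$ is regular, and the sum and chain rules give

$$\zeta^k\in\partial f(x^k)+\nabla F(x^k)\,\partial\vartheta(F(x^k))+\mathrm{range}\,\nabla G(x^k).\tag{6}$$

Write $\vartheta=\max_i\theta_i$ with affine $\theta_i$. Passing to a subsequence, we may assume that all $x^k$ lie in one cell $\mathcal C$ of $f$, and that the set $I$ of indices active at $F(x^k)$ is fixed. Fix $i_0\in I$. Choose $I'\subset I$ so that the vectors $\nabla\theta_i-\nabla\theta_{i_0}$, $i\in I'$, form a basis of the span of all such differences with $i\in I$.

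Let $g_0:=f_{\mathcal C}+\theta_{i_0}\circ F$. Let $g_1,\dots,g_p$ be the functions $(\theta_i-\theta_{i_0})\circ F$, $i\in I'$, together with the components of $G$. Then $p\le m$, $g_0(x^k)=\Theta(x^k)$, and $g_i(x^k)=0$ for $i\ge1$. By (6) and Lemma 2.2, there are $\lambda^k\in\mathbb R^p$ with

$$\zeta^k-\nabla_x\mathcal L(x^k,\lambda^k)\in L_{\mathcal C}^\perp .$$

These multipliers, read off from (6), are bounded. Those indexed by $I'$ are bounded because $\partial\vartheta$ is. The others are bounded because $\partial f$ is locally bounded and $G'(\bar x)$ is onto. So we may assume $\lambda^k\to\bar\lambda$.

Let $h$ be the restriction of $\mathcal L$ to $\mathrm{aff}\,\mathcal C\times\mathbb R^p$. Then

$$h(x^k,\lambda^k)=\Theta(x^k),\qquad h(\bar x,\bar\lambda)=\Theta(\bar x),\qquad\|\nabla h(x^k,\lambda^k)\|\le\|\zeta^k\| .$$

Since $D(\dim\mathcal C,p)\le D$, Corollary 3.1(ii) at $(\bar x,\bar\lambda)$ contradicts (5). ∎

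**Corollary 4.1.**

**(i)** For $n>r$, every finite PLQ function on $\mathrm{St}(n,r)$, and in particular (2), has KL order at most $2^{m_r}\binom{nr}{m_r}+1$ at every point.

**(ii)** Problem (3) has KL order at most $4^{nr}+1$ at every point.

**(iii)** Let $\mathcal S\subset\mathbb R^N$ be defined by $m$ quadratic equations or inequalities, and let $\varrho(x)$ be the sum of the violations at $x$. Near each point of $\mathcal S$,

$$\mathrm{dist}(x,\mathcal S)\le C\varrho(x)^{1/(D(N,m)+1)} .$$

*Proof.* Items (i) and (ii) are cases of Theorem 4.1; for (i), note that $nr\ge2m_r$. For (iii), apply the theorem to $\Theta=\varrho$ on $\mathbb R^N$ and use Lemma 2.1. ∎

Euclidean norms are not polyhedral, but the same argument handles them with a weaker bound.

**Proposition 4.1.** Let $f$, $F$ and $G$ be polynomial of degree at most $d$, where $d\ge3$. Let $\vartheta(z)=\sum_i\|z_i\|$ for a partition of $z\in\mathbb R^{m_2}$ into blocks. Then at every regular point $\Phi$ has KL exponent $B/(B+1)$, where $B=d^{\,N+m_1+2m_2}$.

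*Proof.* Consider the polynomial

$$h(x,y,\sigma,\lambda):=f(x)+\langle y,F(x)\rangle-\tfrac12\sum_i\sigma_i^2(\|y_i\|^2-1)+\langle\lambda,G(x)\rangle .$$

It has degree at most $d+1$ and at most $N+m_1+2m_2$ variables.

Let $\zeta=\nabla f(x)+\nabla F(x)y+\nabla G(x)\lambda$, with $x\in\mathcal M$ and $y\in\partial\vartheta(F(x))$. Set $\sigma_i=\|F_i(x)\|^{1/2}$. Then $h=\Theta(x)$ and $\nabla h=(\zeta,0,0,0)$. Along a sequence violating the KL inequality, $(y,\sigma,\lambda)$ is bounded. Corollary 3.1(i), applied at a cluster point, gives a contradiction as in Theorem 4.1. ∎

With $d=3$, Proposition 4.1 covers Examples 1.1–1.4 of [13].

## 5 Lower bounds for the KL order

### 5.1 Sets defined by quadratic equations

For $p\ge1$ and $\ell\ge2$, let

$$\psi(\lambda):=\sum_{i=1}^{p-1}(\lambda_{i+1}-\lambda_i^\ell)^2+\lambda_p^{2\ell}.$$

Chains of this kind are classical examples of large Łojasiewicz exponents [15]. The only minimizer of $\psi$ is $0$. The curve $\lambda_i=t^{\ell^{i-1}}$ shows that $\psi$ is $2\ell^p$-flat there.

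**Lemma 5.1.** Suppose that, for $\lambda$ near $0$, there are points $x(\lambda)\in\mathcal M$ with $x(\lambda)\to\bar x$ as $\lambda\to0$, and a constant $c_0>0$, such that

$$\Phi(x(\lambda))-\Phi(\bar x)=c_0\psi(\lambda)+O(\|\nabla\psi(\lambda)\|^2),\qquad \mathrm{dist}(0,\partial\Phi(x(\lambda)))=O(\|\nabla\psi(\lambda)\|).$$

Then $\kappa(\Phi,\bar x)\ge2\ell^p$.

*Proof.* If $\Phi$ has exponent $q\ge1/2$ at $\bar x$, the hypotheses give $\psi\le C\|\nabla\psi\|^{1/q}$ near $0$. So $\psi$ has exponent $q$ at $0$, and Lemma 2.1 gives $1/(1-q)\ge2\ell^p$. In particular $q=1/2$ is impossible, and hence so is every smaller exponent. ∎

Next we realize $\psi$ as the critical value of a Lagrangian. The device is the familiar representation of a polynomial by paths [26].

**Lemma 5.2.** There are quadratics $g_0,\dots,g_p$ in $d\le17p\ell$ variables and a point $\bar\xi$ with the following properties. The gradients $\nabla g_1(\bar\xi),\dots,\nabla g_p(\bar\xi)$ are independent. For $\lambda$ near $0$ there are points $\xi(\lambda)$, tending to $\xi(0)=\bar\xi$ as $\lambda\to0$, with

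$$g_i(\xi(\lambda))=0\ \ (i\ge1),\qquad g_0(\xi(\lambda))=\psi(\lambda)+O(\|\nabla\psi(\lambda)\|^2),\qquad\nabla_\xi\mathcal L(\xi(\lambda),\lambda)=O(\|\nabla\psi(\lambda)\|).\tag{7}$$

*Proof.* Write $\psi$ as the sum of the monomials $\lambda_{i+1}^2$ and $-2\lambda_i^\ell\lambda_{i+1}$ for $i<p$, and two copies of $\frac12\lambda_i^{2\ell}$ for each $i\le p$.

For each monomial $c\lambda_{i_1}\cdots\lambda_{i_e}$ in this list, introduce new variables $u_0,\dots,u_e,w_0,\dots,w_e$ and the term

$$cw_e+u_0(1-w_0)+\sum_{j=1}^eu_j(\lambda_{i_j}w_{j-1}-w_j).\tag{8}$$

For fixed $\lambda$, this term has the critical point

$$w_j=\lambda_{i_1}\cdots\lambda_{i_j},\qquad u_j=c\lambda_{i_{j+1}}\cdots\lambda_{i_e},$$

and its critical value is the monomial. The sum of the terms (8) is a Lagrangian $\mathcal L(\xi,\lambda)$, which defines $g_0,\dots,g_p$. It has at most $2p(5\ell+7)\le17p\ell$ variables.

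We have found a polynomial map $\hat\xi(\lambda)$ with

$$\nabla_\xi\mathcal L(\hat\xi(\lambda),\lambda)=0,\qquad\mathcal L(\hat\xi(\lambda),\lambda)=\psi(\lambda).$$

Differentiating the second identity gives $g_i(\hat\xi(\lambda))=\partial_i\psi(\lambda)$. So $\bar\xi:=\hat\xi(0)$ is feasible.

The functions $g_1,\dots,g_p$ depend on disjoint sets of variables. Each has a nonzero gradient at $\bar\xi$, because it contains a product $u_1w_0$ with $w_0=1$. By the implicit function theorem, there is a feasible $\xi(\lambda)$ within $O(\|\nabla\psi(\lambda)\|)$ of $\hat\xi(\lambda)$. Since $\hat\xi(\lambda)$ is a critical point of the quadratic $\mathcal L(\cdot,\lambda)$, (7) follows. ∎

**Theorem 5.1.** Let $m\ge1$ and $N\ge34m$. There are a quadratic $\Theta$, a set $\mathcal M\subset\mathbb R^N$ defined by $m$ quadratic equations, and a regular point $\bar x$ with

$$\kappa(\Phi,\bar x)\ge2\lfloor N/(17m)\rfloor^m .$$

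*Proof.* Take $p=m$ and $\ell=\lfloor N/(17m)\rfloor$ in Lemma 5.2, add unused variables, and apply Lemma 5.1. ∎

Together with Theorem 4.1, this shows that the $m$th root of the worst-case order is $\Theta(N/m)$.

The points just constructed are saddle points. At minimizers we use a different idea: two quadratic equations suffice to express the multiplication of a whole vector by a scalar.

**Theorem 5.2.** Let $h\ge1$ and $\ell\ge2$. There are quadratics $g_0,g_1,\dots,g_{2h}$ in $h(\ell+2)$ variables with the following properties.

**(i)** On the manifold $g_1=\dots=g_{2h}=0$, the function $g_0$ has minimum value $0$ and finitely many minimizers. It is $2\ell^h$-flat at one of them.

**(ii)** The system $g_0=g_1=\dots=g_{2h}=0$ has no local Hölder error bound with exponent larger than $1/(2\ell^h)$.

*Proof.* For $j=1,\dots,h$, take variables $t_j,\beta_j\in\mathbb R$ and $w^j=(w^j_0,\dots,w^j_{\ell-1})\in\mathbb R^\ell$. Put $t_{h+1}:=0$ and $\hat w^j:=(w^j_1,\dots,w^j_{\ell-1},t_{j+1})$. Define

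$$g_{2j-1}:=\|w^j\|^2-1,\qquad g_{2j}:=\langle w^j,\hat w^j\rangle-\beta_j,\qquad g_0:=\sum_{j=1}^h\big(\|\hat w^j\|^2-2t_j\beta_j+t_j^2\big).$$

The constraint gradients are independent at all feasible points. Expanding the squares gives

$$g_0=\sum_{j=1}^h\|\hat w^j-t_jw^j\|^2-\sum_{j=1}^h\big(t_j^2g_{2j-1}-2t_jg_{2j}\big).\tag{9}$$

So $g_0\ge0$ on the manifold, with equality exactly when $\hat w^j=t_jw^j$ for all $j$.

In the case of equality, $w^j_k=t_j^kw^j_0$, $w_0^j\ne0$ and $t_{j+1}=t_j^\ell w^j_0$. Since $t_{h+1}=0$, all the $t_j$ vanish. Hence the minimizers are the $2^h$ points with $t_j=\beta_j=0$ and $w^j=\pm(1,0,\dots,0)$.

Now let $t_1=t\in(0,1)$. Recursively, let $w^j$ be the unit vector along $(1,t_j,\dots,t_j^{\ell-1})$, and let $t_{j+1}=t_j^\ell w_0^j$ for $j<h$. Define $\beta_j$ by $g_{2j}=0$. In (9) only the last entry of $\hat w^h-t_hw^h$ survives, so

$$g_0=(t_h^\ell w_0^h)^2\le t^{2\ell^h}.$$

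The distance to the minimizers is at least $t$. This proves both assertions. ∎

**Remark 5.1.** **(a)** For $h=1$ we obtain three quadratic equations in $\ell+2$ variables with no error bound exponent above $1/(2\ell)$. So no exponent depending only on the number of equations exists. In particular, the exponent $2^{-m}$ conjectured in [21] fails for $m=3$ in seven variables.

**(b)** Corollary 4.1(iii) and Theorem 5.2 show that the best general exponent is $(N/m)^{-\Theta(m)}$ when $m\ge3$ and $N/m$ is large.

### 5.2 Sparse PCA

**Theorem 5.3.** Let $r\ge2$ and $\ell:=\lfloor n/(18r^2)\rfloor\ge2$. There is an instance of (2) with a stationary point of KL order at least $2\ell^{\,r(r-1)/2}$.

*Proof.* Adding a multiple of $I$ to $\Sigma$ changes the objective by a constant. So it suffices to treat $\Theta(X)=\mathrm{tr}(X^\top AX)+\|X\|_1$ with $A$ symmetric.

**Step 1: distributing Lemma 5.2 among the columns.** Let $p=r(r-1)/2$. Number the edges of the complete graph on $\{1,\dots,r\}$ so that consecutive edges share a vertex, for example

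$$\{1,r\},\dots,\{1,2\},\ \{2,r\},\dots,\{2,3\},\ \dots$$

The factors of each monomial in Lemma 5.2 can then be ordered so that their edges form a walk $v_0,\dots,v_e$. Start the two copies of $\frac12\lambda_i^{2\ell}$ at different ends of edge $i$. Assign the variables $u_j,w_j$ of (8) to column $v_j$, and let $\xi^v$ collect the variables assigned to column $v$. Then

$$g_0=\sum_{v=1}^r\phi_v(\xi^v),\qquad g_i=\langle a^i,b^i\rangle\quad(i\ge1).$$

Here the $\phi_v$ are quadratics. For the edge $i=\{v,v'\}$, the vectors $a^i$ and $b^i$ are subvectors of $\xi^v$ and $\xi^{v'}$. All these subvectors are disjoint, and all are nonzero at $\bar\xi$.

Apply a generic orthogonal matrix to each pair $a^i,b^i$, and translate the remaining variables. After this, no entry of $\bar\xi$ is zero. Let $s^v$ be the sign vector of $\bar\xi^v$.

Next, for a small $\delta>0$, replace $\phi_v$ by $\delta^2\phi_v(\cdot/\delta)$ and $\xi(\lambda)$ by $\delta\xi(\lambda)$. Then (7) holds with $\delta^2\psi$ in place of $\psi$. The Hessians of the $\phi_v$ are unchanged, while $\bar\xi$ and $\nabla\phi_v(0)$ are $O(\delta)$.

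For large $\beta$ and small $\delta$, we can write

$$\phi_v(\xi^v)+\beta\|\xi^v\|^2-\langle s^v,\xi^v\rangle=\|L_v\xi^v+\gamma_v\mathbf 1\|^2+\text{const},\tag{10}$$

with $L_v$ square and $\gamma_v>0$. To see this, complete the square and rotate the resulting nonzero constant vector to a positive multiple of $\mathbf 1$. The norm of $L_v$ does not depend on $\delta$. As $\delta\to0$, $\gamma_v$ tends to a positive limit of size $O(\beta^{-1/2})$.

**Step 2: the instance.** The matrix $X$ has three kinds of rows. Entries not mentioned are zero.

- *Main rows.* Each pair $(a^i_k,b^i_k)$ occupies one row, in the two columns of edge $i$. Every other variable of $\xi^v$ occupies its own row, in column $v$.
- *Auxiliary rows.* A vector $z^v$, of the same length as $\xi^v$, occupies new rows in column $v$.
- *Slack rows.* Two entries $y_1^v,y_2^v$ occupy new rows in column $v$.

This takes at most $2d+2r\le18r^2\ell\le n$ rows. Any remaining rows are zero.

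Let $b=\sqrt{3/2}$. The nonzero blocks of $A$ are as follows.

- $-\beta I$ on the main rows.
- $-I/(4\gamma_v^2)$ on the rows of $z^v$.
- $L_v/(2\gamma_v)$, and its transpose, between the rows of $z^v$ and the rows carrying $\xi^v$.
- $-\mathbf 1\mathbf 1^\top/(2b)$ on each pair of slack rows.

Suppose that $\xi^v$ has signs $s^v$ and that $z^v,y^v>0$. Then column $v$ contributes to $\Theta$ the amount

$$-\beta\|\xi^v\|^2+\langle s^v,\xi^v\rangle-\frac{\|z^v\|^2}{4\gamma_v^2}+\frac{\langle z^v,L_v\xi^v+\gamma_v\mathbf 1\rangle}{\gamma_v}-\frac{(y_1^v+y_2^v)^2}{2b}+y_1^v+y_2^v.\tag{11}$$

Given a feasible $\xi$ near $\bar\xi$, set $z^v=2\gamma_v(L_v\xi^v+\gamma_v\mathbf 1)$. Fix $\beta$ large and then $\delta$ small, so that $z^v>0$ and $\|\xi^v\|^2+\|z^v\|^2<1/4$.

On the segment $y_1+y_2=b$, $y_1>y_2>0$, the function $y_1^2+y_2^2$ takes each value in $(3/4,3/2)$ exactly once. So we can choose $y^v$ on this segment, continuously in $\xi$, to give column $v$ unit norm. The inner products of distinct columns are the $g_i(\xi)=0$. We thus obtain $X(\xi)\in\mathrm{St}(n,r)$.

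At $X(\xi)$, expression (11) is stationary in $z^v$ and $y^v$. By (10), it equals $\phi_v(\xi^v)$ plus a constant, and its gradient in $\xi^v$ is $\nabla\phi_v(\xi^v)$.

**Step 3: subgradients.** Let $\Lambda$ be symmetric with zero diagonal and with entry $\lambda_i$ on edge $i$. Then $X\Lambda$ is normal to $\mathrm{St}(n,r)$ at $X=X(\xi)$, so

$$2AX+X\Lambda+\partial\|X\|_1\subset\partial\Phi(X).$$

On the support of $X$, the elements of the left side equal $\nabla_\xi\mathcal L(\xi,\lambda)$ in the main rows and vanish in the other rows.

Off the support, $X\Lambda$ is $O(\|\lambda\|)$. There $AX$ can be nonzero only in auxiliary rows, where it is $O(\delta)$. For small $\delta$ and $\lambda$, these entries of $2AX+X\Lambda$ lie in $(-1,1)$ and are cancelled by $\partial\|X\|_1$. Hence

$$\mathrm{dist}(0,\partial\Phi(X(\xi)))\le\|\nabla_\xi\mathcal L(\xi,\lambda)\| .$$

Now apply (7) and Lemma 5.1 to the points $X(\xi(\lambda))$. ∎

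### 5.3 PLQ functions on the Stiefel manifold

For general PLQ objectives, all but one of the $m_r$ defining equations can be used.

**Theorem 5.4.** Let $r\ge2$ and $\ell:=\lfloor n/(17rm_r^2)\rfloor\ge2$. Each of the following holds for some objective on $\mathrm{St}(n,r)$ that is a quadratic plus the $\ell_1$-norm of an affine map.

**(i)** Some stationary point has KL order at least $2\ell^{\,m_r-1}$.

**(ii)** There are finitely many global minimizers, and $\Phi$ is $2\ell^{\lfloor(m_r-1)/2\rfloor}$-flat at one of them.

*Proof.* Let $g_0,\dots,g_p$ be quadratics on $\mathbb R^d$ with $p\le m_r-1$, and let $\bar\xi$ be feasible. Choose orthonormal traceless symmetric $r\times r$ matrices $E_1,\dots,E_p$. Then $I\pm E_i\succeq0$.

Write each $g_i$, $i\ge1$, as a sum of at most $d+1$ terms $\pm a(\xi)^2$ with $a$ affine. Form a matrix $Z(\xi,\sigma)$ by stacking the following blocks:

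- $\varepsilon a(\xi)(I\pm E_i)^{1/2}$ for each such term;
- $\varepsilon\xi_jI$ for $j\le d$;
- $\sigma I$, followed by zero rows.

This needs at most $rm_r(d+1)$ rows. In both applications below $d+1\le17m_r\ell$, so $n$ rows suffice. The map $Z$ is affine and injective, and

$$Z^\top Z=\varepsilon^2\sum_{i=1}^pg_i(\xi)E_i+\big(\varepsilon^2\chi(\xi)+\sigma^2\big)I\tag{12}$$

for a quadratic $\chi$. Fix $\varepsilon>0$ with $\varepsilon^2\chi(\bar\xi)<1$. For feasible $\xi$ near $\bar\xi$,

$$X(\xi):=Z\big(\xi,\sqrt{1-\varepsilon^2\chi(\xi)}\big)\in\mathrm{St}(n,r).$$

Let $\mathcal A$ be the image of $Z$ and let $\Pi$ be the orthogonal projection onto $\mathcal A$. Define affine maps $\xi_X,\sigma_X$ by $\Pi(X)=Z(\xi_X,\sigma_X)$, and set

$$\Theta(X):=g_0(\xi_X)+\beta\|X-\Pi(X)\|_1 .$$

**(i)** Use Lemma 5.2 with $p=m_r-1$, and take $\beta=1$. Let $\Lambda=\varepsilon^{-2}\sum_i\lambda_iE_i$. By (12), the function

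$$X\mapsto g_0(\xi_X)+\langle\Lambda,X^\top X\rangle$$

equals $\mathcal L(\xi_X,\lambda)$ on $\mathcal A$. At $X(\xi)$, the component of its gradient parallel to $\mathcal A$ is therefore $O(\|\nabla_\xi\mathcal L(\xi,\lambda)\|)$. The orthogonal component is $O(\|\lambda\|)$, and for small $\lambda$ it is cancelled by a subgradient of the penalty. So (7) and Lemma 5.1 apply.

**(ii)** Use Theorem 5.2 with $h=\lfloor(m_r-1)/2\rfloor$, and let $\bar\xi$ be its flat minimizer. For $X\in\mathrm{St}(n,r)$, the vector $\xi_X$ is bounded. By (12),

$$|g_i(\xi_X)|\le C\|X-\Pi(X)\|_1\qquad(i\ge1).$$

Hence, for large $\beta$, identity (9) gives

$$\Theta(X)\ge\sum_j\|\hat w^j-t_jw^j\|^2+\|X-\Pi(X)\|_1 ,$$

where the sum is evaluated at $\xi_X$.

So the minimum is $0$. Every minimizer lies in $\mathcal A$, has $\xi_X$ among the $2^h$ minimizers of Theorem 5.2, and has one of two values of $\sigma_X$. The curve of Theorem 5.2, mapped by $X(\cdot)$, gives the stated flatness. ∎

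### 5.4 Sparse spectral clustering

In (3), the penalty can impose orthogonality between pairs of rows. We use this to perform multiplications, in the spirit of the constructions behind Mnëv's universality theorem [22]. Let $\mathsf F_k$ be the Fibonacci numbers, with $\mathsf F_1=\mathsf F_2=1$.

**Theorem 5.5.** Let $r\ge3$ and $K:=\lfloor(n-2r)/4\rfloor\ge4$. There are $\nu>0$ and a graph with positive weights, loops included, such that (3) is $\mathsf F_K$-flat at a global minimizer. Its KL order there is at least $\mathsf F_K$.

*Proof.* **Step 1: a configuration of vectors.** Let $e_1,\dots,e_r$ be the standard basis of $\mathbb R^r$, and let $\mathbf e_k$ run periodically through $e_1,e_2,e_3$. Put $\tau_1=\tau_2=t$ and

$$\tau_{k+2}=\frac{\tau_k\tau_{k+1}}{1+\tau_k^2}.\tag{13}$$

For $0<t<1$ we have $0<\tau_k\le t^{\mathsf F_k}$. Define, for $k\le K$,

$$a_k=\mathbf e_k+\tau_k\mathbf e_{k+1},\qquad b_k=\mathbf e_{k+1}-\tau_k\mathbf e_k,$$

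and, for $k\le K-2$,

$$c_k=\tau_k\mathbf e_k-\mathbf e_{k+1}-\tau_{k+1}\mathbf e_{k+2},\qquad d_k=-\tau_k\tau_{k+1}\mathbf e_k+\tau_{k+1}\mathbf e_{k+1}-(1+\tau_k^2)\mathbf e_{k+2}.$$

Call the following pairs *prescribed*:

- any two of $e_1,\dots,e_r$;
- any of $a_k,b_k,c_k,d_k$ with any of $e_4,\dots,e_r$;
- $(a_k,\mathbf e_{k+2})$, $(b_k,\mathbf e_{k+2})$ and $(a_k,b_k)$;
- $(c_k,a_k)$, $(c_k,b_{k+1})$, $(d_k,a_k)$, $(d_k,c_k)$ and $(d_k,b_{k+2})$;
- the *terminal pair* $(a_K,\mathbf e_{K+1})$.

Direct computation shows that every prescribed pair is orthogonal, except the terminal pair, whose inner product is $\tau_K$.

**Step 2: a curve on $\mathrm{St}(n,r)$.** At $t=0$, each of these $n'=r+4K-4$ vectors is a signed basis vector. Rescale each vector $v$ to $\varepsilon v/\langle v,\mathbf 1\rangle$, and use the results as the rows of a matrix $Y(t)$. For small $\varepsilon>0$ and small $t$, the matrix $R(t):=(I-Y^\top Y)^{1/2}$ is positive definite and analytic in $t$.

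Since $Y\mathbf 1=\varepsilon\mathbf 1$, the vector $R(t)\mathbf 1$ has constant norm. Note that $n-n'\ge r$. Choose $U(0)\in\mathrm{St}(n-n',r)$ with $U(0)R(0)\mathbf 1>0$. Let $U(t)$ be $U(0)$ followed by the plane rotation that takes $U(0)R(t)\mathbf 1$ to $U(0)R(0)\mathbf 1$. Then

$$X(t):=\begin{pmatrix}Y(t)\\U(t)R(t)\end{pmatrix}\in\mathrm{St}(n,r)$$

is analytic in $t$, and $u:=X(t)\mathbf 1$ is a constant positive vector.

**Step 3: the graph.** By analyticity, each entry of $X(t)X(t)^\top$ has a constant sign, possibly zero, for small $t>0$. Let $S$ be the matrix of these signs, with the entries of all prescribed pairs set to zero. Choose $\beta>0$ so large that $W:=S+\beta uu^\top$ is entrywise positive.

Let $\rho$ be the Perron root of $W$ and $\omega>0$ its eigenvector. The graph with weights $\omega_iW_{ij}\omega_j$ has degrees $\rho\omega_i^2$. Its normalized Laplacian is therefore $A=I-W/\rho$. Take $\nu=1/\rho$. With $P=XX^\top$,

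$$\rho\,\Theta(X)=\text{const}+\sum_{i,j}\big(|P_{ij}|-S_{ij}P_{ij}\big)+\beta\big(\|u\|^2-u^\top Pu\big).\tag{14}$$

All the nonconstant terms are nonnegative. At $X(t)$ they all vanish, except the two from the terminal pair, which are $O(t^{\mathsf F_K})$. So $X(0)$ is a global minimizer, and $\Theta(X(t))-\min\Phi=O(t^{\mathsf F_K})$.

**Step 4: the distance to the minimizers.** For $X$ near $X(0)$, use a hat to denote the normalized row of $X$ in the position of a given vector. Define the smooth functions

$$\tau_k(X):=\frac{\langle\hat a_k,\hat{\mathbf e}_{k+1}\rangle}{\langle\hat a_k,\hat{\mathbf e}_k\rangle}.$$

Let $X$ be a global minimizer near $X(0)$. By (14), all prescribed pairs of its rows are orthogonal. Thus $\hat e_1,\dots,\hat e_r$ form an orthonormal basis. In this basis, the prescribed orthogonalities determine the rows $a_k,b_k,c_k,d_k$ successively, up to nonzero factors. They are given by the formulas of Step 1 with $\tau_k=\tau_k(X)$.

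The pairs $(d_k,b_{k+2})$ now force (13), and the terminal pair forces $\tau_K(X)=0$. Hence $\tau_1(X)\tau_2(X)=0$. On the other hand, $\tau_1(X(t))=\tau_2(X(t))=t$. Therefore $\mathrm{dist}(X(t),\mathcal S)\ge ct$, and Lemma 2.1 completes the proof. ∎

## 6 Convergence analysis

In this section we use the setting of [13]. The set $\mathcal M$ is a closed $\mathcal C^2$ submanifold with a retraction $R$. The maps $f$ and $F$ are $\mathcal C^{1,1}$ on an open convex set containing $\mathcal M$. The function $\vartheta$ is finite and convex, and $\Phi$ is bounded below. In Example 1.1 and Theorem 5.4, the $\ell_1$ term is now regarded as $\vartheta\circ F$.

At $x^k$, RiVMPL forms the model

$$\Theta_k(v):=f(x^k)+\langle\nabla f(x^k),v\rangle+\tfrac12\langle v,\mathcal Q_kv\rangle+\vartheta(F(x^k)+F'(x^k)v)$$

with $\mathcal Q_k\succ0$. It sets $x^{k+1}=R_{x^k}(v^k)$, where $v^k\in T_{x^k}\mathcal M$ satisfies

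$$\Theta(x^{k+1})+\frac{\bar\gamma}2\|v^k\|^2\le\Theta_k(v^k)\le\min\Big\{\Theta(x^k),\ \min_{T_{x^k}\mathcal M}\Theta_k+\frac{\mu_{\max}}2\|v^k\|^2\Big\}.\tag{15}$$

Here $\bar\gamma,\mu_{\max}>0$ are fixed. If the method stops, we extend the sequence as a constant.

When $\{x^k\}$ is bounded, so is $\{\mathcal Q_k\}$ [13, Proposition 3.2]. In that case $\|x^{k+1}-x^k\|\le C\|v^k\|$, and all cluster points are stationary [13, Theorem 5.1].

### 6.1 Local convergence rate

The next proof compares the iterate with a nearby proximal point, following the idea of [9].

**Theorem 6.1.** Suppose that $\{x^k\}$ is bounded and that $\Phi$ has KL exponent $q=1-1/\kappa\ge1/2$ at every cluster point. Then $x^k$ converges to a stationary point $x^*$. If $\kappa=2$, the convergence is R-linear. If $\kappa>2$, then

$$\Theta(x^k)-\Theta(x^*)=O\big(k^{-\kappa/(\kappa-2)}\big),\qquad\|x^k-x^*\|=O\big(k^{-1/(\kappa-2)}\big).$$

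*Proof.* By (15), $\Theta(x^k)$ decreases to a limit $\varsigma$. With $\Delta_k:=\Theta(x^k)-\varsigma$, we have

$$\|v^k\|^2\le2\bar\gamma^{-1}(\Delta_k-\Delta_{k+1}).\tag{16}$$

Let $u\in\mathcal M$ lie within a small fixed distance of $x^k$, and let $v$ be the projection of $u-x^k$ onto $T_{x^k}\mathcal M$. Then $\|u-x^k-v\|=O(\|u-x^k\|^2)$, uniformly in $k$. Hence $\Theta_k(v)\le\Theta(u)+O(\|u-x^k\|^2)$, and (15) gives

$$\Theta(x^{k+1})\le\Theta(u)+C_1\|u-x^k\|^2+C_1\|v^k\|^2.\tag{17}$$

Since $\Phi$ is bounded below, (17) holds for all $u\in\mathcal M$ after enlarging $C_1$.

Let $u^k$ minimize $\Phi+2C_1\|\cdot-x^k\|^2$. Comparing $u^k$ with $x^{k+1}$ and using (17), we obtain

$$C_1\|u^k-x^k\|^2\le C_1\|v^k\|^2+2C_1\|x^{k+1}-x^k\|^2 .$$

So both $\|u^k-x^k\|$ and $\mathrm{dist}(0,\partial\Phi(u^k))$ are $O(\|v^k\|)$.

The cluster set is compact, $\Theta=\varsigma$ on it, and $u^k$ approaches it. A finite cover by KL neighborhoods gives $\Theta(u^k)-\varsigma\le C\|v^k\|^{1/q}$ for large $k$. Insert this in (17), and use $1/q\le2$ and (16):

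$$\Delta_{k+1}^{2q}\le C\|v^k\|^2\le C'(\Delta_k-\Delta_{k+1}).$$

This standard recursion [1] gives geometric decay if $q=1/2$, and then (16) gives R-linear convergence. If $q>1/2$, it gives $\Delta_k=O(k^{-1/(2q-1)})=O(k^{-\kappa/(\kappa-2)})$. By (16) and the Cauchy–Schwarz inequality,

$$\sum_{j=k}^{2k-1}\|x^{j+1}-x^j\|\le C\sqrt{k\Delta_k}=O\big(k^{-1/(\kappa-2)}\big).$$

Summing over dyadic blocks completes the proof. ∎

**Corollary 6.1.** Let $n>r$. From every starting point, the iterates of RiVMPL for (2) or (3) converge to a stationary point $X^*$, and

$$\|X^k-X^*\|=O\big(k^{-1/(D-1)}\big).$$

Here $D=2^{m_r}\binom{nr}{m_r}$ for (2), and $D=4^{nr}$ for (3). For the other examples in [13], the same holds for bounded iterates, with $D=B$ from Proposition 4.1.

*Proof.* Combine Theorem 6.1 with Theorem 4.1 and Proposition 4.1. ∎

### 6.2 Slow convergence

**Theorem 6.2.** Let $\mathcal M$ be compact, and let $\Phi$ be $E$-flat at $\bar x$, where $E>2$. There are $c>0$ and starting points $x^{0}_k\to\bar x$ with the following property. For all large $k$, the $k$th iterate of every run of RiVMPL from $x^0_k$ satisfies

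$$\mathrm{dist}(x^k,\mathcal S)\ge c\,k^{-1/(E-2)} .$$

*Proof.* Start from the point $x(t)$ of Definition 2.2. By (15), $\sum_j\|v^j\|^2\le Ct^E$. By compactness, $\|x^{j+1}-x^j\|\le C\|v^j\|$ with a uniform constant. Hence $\|x^k-x(t)\|\le C\sqrt{kt^E}$.

Take $t=\varepsilon k^{-1/(E-2)}$, so that $\sqrt{kt^E}=\varepsilon^{(E-2)/2}\,t$. For small fixed $\varepsilon$, the displacement is at most half of $\mathrm{dist}(x(t),\mathcal S)$. ∎

**Remark 6.1.** **(a)** The proof uses only sufficient decrease. It therefore applies to every method whose squared steps are bounded by a multiple of the decrease in $\Theta$. The bound is a worst case over starting points near $\bar x$.

**(b)** Theorem 6.2 applies to the instances of Theorems 5.4(ii) and 5.5. Together with Theorem 6.1, it shows that the best power $a$ in a general guarantee $k^{-a}$ is $n^{-\Theta(r^2)}$ for the class of Theorem 5.4, when $r\ge2$ is fixed and $n\to\infty$. For SSC with fixed $r\ge3$, the best power is $2^{-\Theta(n)}$.

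## 7 Conclusion

Under Assumption 1.1, the KL order is bounded by a Bézout number, and this bound is sharp up to a factor $C^m$. For a fixed number of columns, the worst-case order grows polynomially in $n$ for sparse PCA with $r\ge2$, and exponentially for SSC with $r\ge3$. These results make the rate theorem for RiVMPL explicit and show that linear convergence cannot be guaranteed in general.

Three gaps remain. For PLQ functions on $\mathrm{St}(n,r)$, the upper and lower bounds differ by a factor of order $n$. For model (2), our lower bound is attained at stationary points, and we have not proved it at local minimizers. For SSC, the case $r=2$ is not covered by our lower bound.

## References

1. H. Attouch, J. Bolte. On the convergence of the proximal algorithm for nonsmooth functions involving analytic features. *Math. Program.* 116 (2009).
2. A. Barvinok. Feasibility testing for systems of real quadratic equations. *Discrete Comput. Geom.* 10 (1993).
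3. S. Basu, A. Mohammad-Nezhad. Improved effective Łojasiewicz inequality and applications. *Forum Math. Sigma* 12 (2024).
4. J. Bolte, A. Daniilidis, A. Lewis, M. Shiota. Clarke subgradients of stratifiable functions. *SIAM J. Optim.* 18 (2007).
5. S. Chen, S. Ma, A. M.-C. So, T. Zhang. Proximal gradient method for nonsmooth optimization over the Stiefel manifold. *SIAM J. Optim.* 30 (2020).
6. Y. Chen, S. Pan, A. Qi. Explicit KL exponents for PLQ functions on the sphere. arXiv:2611.32392 (2026).
7. D. D'Acunto, K. Kurdyka. Explicit bounds for the Łojasiewicz exponent in the gradient inequality for polynomials. *Ann. Polon. Math.* 87 (2005).
8. D. Drusvyatskiy, A. D. Ioffe, A. S. Lewis. Generic minimizing behavior in semialgebraic optimization. *SIAM J. Optim.* 26 (2016).
9. D. Drusvyatskiy, A. D. Ioffe, A. S. Lewis. Nonsmooth optimization using Taylor-like models: error bounds, convergence, and termination criteria. *Math. Program.* 185 (2021).
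10. L. Ein, R. Lazarsfeld. A geometric effective Nullstellensatz. *Invent. Math.* 137 (1999).
11. D. Grigoriev, D. V. Pasechnik. Polynomial-time computing over quadratic maps I: sampling in real algebraic sets. *Comput. Complexity* 14 (2005).
12. J. Gwoździewicz. The Łojasiewicz exponent of an analytic function at an isolated zero. *Comment. Math. Helv.* 74 (1999).
13. H. He, R. Liu, Y. Qian, S. Pan. An inexact variable metric proximal linearization method for composite optimization on manifolds. arXiv:2508.12003 (2025).
14. R. Jiang, X. Li. Hölderian error bounds and Kurdyka–Łojasiewicz inequality for the trust region subproblem. *Math. Oper. Res.* 47 (2022).
15. J. Kollár. An effective Łojasiewicz inequality for real polynomials. *Period. Math. Hungar.* 38 (1999).
16. R. Lazarsfeld. *Positivity in Algebraic Geometry II*. Springer (2004).
17. M. Lejeune-Jalabert, B. Teissier. Clôture intégrale des idéaux et équisingularité. *Ann. Fac. Sci. Toulouse Math.* 17 (2008).
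18. G. Li, B. S. Mordukhovich, T. S. Phạm. New fractional error bounds for polynomial systems with applications to Hölderian stability in optimization and spectral theory of tensors. *Math. Program.* 153 (2015).
19. G. Li, T. K. Pong. Calculus of the exponent of Kurdyka–Łojasiewicz inequality and its applications to linear convergence of first-order methods. *Found. Comput. Math.* 18 (2018).
20. H. Liu, A. M.-C. So, W. Wu. Quadratic optimization with orthogonality constraint: explicit Łojasiewicz exponent and linear convergence of retraction-based line-search and stochastic variance-reduced gradient methods. *Math. Program.* 178 (2019).
21. Z.-Q. Luo, J. F. Sturm. Error bounds for quadratic systems. In *High Performance Optimization*, Kluwer (2000).
22. N. E. Mnëv. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. *Lecture Notes in Math.* 1346, Springer (1988).
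23. A. Morgan, A. Sommese. A homotopy for solving general polynomial systems that respects m-homogeneous structures. *Appl. Math. Comput.* 24 (1987).
24. J. Nie, K. Ranestad. Algebraic degree of polynomial optimization. *SIAM J. Optim.* 20 (2009).
25. R. T. Rockafellar, R. J.-B. Wets. *Variational Analysis*. Springer (1998).
26. L. G. Valiant. Completeness classes in algebra. In *Proc. 11th ACM Symposium on Theory of Computing* (1979).
27. T. Wang, J.-S. Pang. Global error bounds for convex quadratic inequality systems. *Optimization* 31 (1994).
28. Z. Wang, B. Liu, S. Chen, S. Ma, L. Xue, H. Zhao. A manifold proximal linear method for sparse spectral clustering with application to single-cell RNA sequencing data analysis. *INFORMS J. Optim.* 4 (2022).
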